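# A short proof of the $\mathbb Z_2$-symmetry rank theorems in positive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennard, Khalili Samani and Searle classified, up to homotopy and outside six exceptional dimensions, the closed positively curved $n$-manifolds with an effective isometric $\mathbb Z_2^r$-action that has a fixed point and satisfies $r>n/2$. Their proof uses the Elias–Bassalygo bound, a numerical verification, and tables of optimal codes. We replace all three by one elementary lemma, and we shorten the topological argument. The same tools give their theorem for rank about $n/4$.

## 1. Introduction

Manifolds are closed and connected unless stated otherwise. Throughout, $M$ has dimension $n\ge2$ and positive sectional curvature, and $G=\mathbb Z_2^r$ acts on $M$ effectively and isometrically, fixing a point $x$.

Call a manifold *standard* if it is homotopy equivalent to a sphere, a real or complex projective space, or a lens space. Points and circles are standard. Put
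$$B=\{3,4,7,11,12,23\}.$$
The two main results of Kennard, Khalili Samani and Searle [KKS] are the following.

**Theorem 1** ([KKS, Theorems B and 5.3]).

(a) *If $n\le 2r-3$, then $M$ is homotopy equivalent to $S^n$ or $\mathbb{RP}^n$.*

(b) *If $n\le 2r-1$ and $n\notin B$, then $M$ is standard.*

By (a), the only further homotopy types in (b) are $\mathbb{CP}^{r-1}$ and lens spaces of dimension $2r-1$. So this is the full statement of their Theorem B.

**Theorem 2** ([KKS, Theorem C]). *Suppose $15\le n\le 4r-7$. Then at least one of the following holds.*

1. *For every subgroup of $G$ of corank at most four, the component through $x$ of its fixed-point set is standard.*
2. *$n=4r-8$, and $M$ is simply connected with the integral cohomology ring of $\mathbb{HP}^{r-2}$.*

### Previous work

The method is Wilking's [Wi]. One regards the isotropy representation as a binary code, finds an involution whose fixed set has codimension at most $(n+3)/4$, and inducts using his connectedness theorem. In [KKS] the involution is found in three different ways:

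- for $n\ge128$, by a refined Elias–Bassalygo bound and Stirling estimates;
- for $69\le n\le127$, by evaluating an inequality for each $n$;
- for $n\le68$, by quoting tables of bounds for linear codes.

The tables contain real work. For example, one needs the nonexistence of linear $[19,10,6]$, $[27,14,8]$ and $[43,22,12]$ codes, and these parameters satisfy both the sphere-packing and the Griesmer bound.

I know of no other proof of either theorem. Ghazawneh [Gh] obtains the conclusion of Theorem 1(b) for $r\ge0.3992n+1.5\log_2n+2.772$, using Theorem 1 for $n\le126$ to start the induction. Bosgraaf, Escher and Searle [BES] obtain weaker conclusions about the fixed set of $G$ itself for ranks near $n/6$ and $n/8$. Abdullah and Searle [AS] and Abdullah [Ab] extend the Elias–Bassalygo method to odd primes.

### What is new

The theorems are not new. The proof is simpler in three respects.

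1. **The coding estimate is proved from scratch** (§2). Sphere packing in residual codes forces the small weights of a counterexample to be divisible by four. The code is then self-orthogonal, which is impossible in dimension greater than $n/2$. This one argument covers all $n\ge26$, and smaller lengths take a few more lines.
2. **One averaging argument** (Proposition 3.3) handles the delicate cases of codimension two and three in both theorems. We do not need Smith–Bredon theory [KKS, §2], the lifting of periodicity [KKS, Proposition 3.3], Kennard's periodicity theorem [Ke], or the results of [FRW] and [FG].
3. **Theorem 2 follows from one count of multiplicities**, with no separate theorem for $n=15,16,17$.

Lemmas 3.1, 3.2 and 5.1 are versions of facts found in [Wi], [FRW], [Ke] and [KKS]. We prove them in full. Section 6 derives the two remaining lettered theorems of [KKS]. We do not treat the technical variant [KKS, Theorem 6.1].

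### Results quoted

Besides textbook algebraic topology, Theorems 1 and 2 use only the following.

**(Q1) Myers and Synge.** A positively curved manifold of dimension at least two has finite fundamental group. In even dimensions its order is at most two.

**(Q2) Wilking** [Wi, Theorem 2.1]. Let $F,N$ be totally geodesic submanifolds of codimensions $k\le l$ in a positively curved $P^n$. Then $F\hookrightarrow P$ is $(n-2k+1)$-connected. If $k+l\le n$, then $F\cap N\hookrightarrow N$ is $(n-k-l)$-connected.

**(Q3)** A manifold with finite cyclic fundamental group whose universal cover is a homotopy sphere is homotopy equivalent to a sphere, a real projective space or a lens space [Wa, §§14D, 14E].

**(Q4)** A finite group that acts freely on homotopy spheres of odd dimensions $a$ and $b$, with $\gcd(a+1,b+1)=2$, is cyclic. Indeed, its Tate cohomology has periods $a+1$ and $b+1$, hence period $2$ [CE, XII.11 and XVI.9].

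## 2. The coding lemma

An $[n,r,d]$ *code* is a subspace of $\mathbb F_2^n$ of dimension $r\ge1$ whose nonzero words $u$ have weight $|u|\ge d$. We recall the usual operations [MS].

- *Padding* with a zero coordinate gives an $[n+1,r,d]$ code.
- *Puncturing*, that is, deleting a coordinate, gives an $[n-1,r,d-1]$ code if $d\ge2$.
- *Shortening*, that is, passing to words that vanish at a given coordinate, gives an $[n-1,r-1,d]$ code if $r\ge2$.

Let $c$ be a word of weight $w$ with $0<w<2d$. Write $u'$ for the word $u$ with the support of $c$ deleted. Then
$$|u|+|u+c|=w+2|u'|.\tag{1}$$
So $u\mapsto u'$ has kernel $\{0,c\}$. Its image, the *residual code* of $c$, has parameters
$$[\,n-w,\ r-1,\ d-\lfloor w/2\rfloor\,].$$

In an $[n,r,2a+1]$ code the balls of radius $a$ about the words are disjoint. This gives the *sphere-packing bound*
$$V(n,a):=\sum_{i\le a}\binom ni\le 2^{n-r}.$$

**Lemma 2.1.** *If a $[4t-1,2t,t+1]$ code $C$ exists, then $t\in\{1,2,3,6\}$.*

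*Proof.* Replacing coordinates by zero one at a time, we may assume that the minimum weight is exactly $t+1$.

**The case $t\ge7$.** We first claim that every nonzero weight $w\le2t-3$ satisfies
$$2t-w\equiv2\pmod 4.\tag{2}$$
Otherwise $2t-w=4a+\delta$ with $a\ge1$ and $\delta\in\{-1,0,1\}$. Since $w\ge t+1$, we have $4a\le t$. Take the residual code, pad it if $\delta=-1$, and puncture it if $\delta=1$. The result is a $[2t-1+4a,\ 2t-1,\ 2a+1]$ code, so
$$V(2t-1+4a,a)\le16^a.$$
For $a=1$ this says $2t+4\le16$, which is false. For $a\ge2$ it implies $V(12a-1,a)\le16^a$. This is also false, because $V(23,2)=277>16^2$ and, for $L=12a-1$,
$$V(L+12,a+1)\ge 12\,V(L,a)+V(L,a+1)\ge16\,V(L,a).$$
The last step uses $\binom L{i+1}\ge4\binom Li$ for $i\le a$. This proves (2).

Taking $w=t+1$ in (2) gives $t\equiv3\pmod4$. Hence every weight $w\le2t-2$ is divisible by four. In particular, $t+2$ and $t+3$ are not weights.

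Suppose a word has weight $w\in\{2t-1,2t,2t+1\}$. Its residual code has dimension $2t-1$ and length $4t-1-w$, which rules out $w=2t+1$. In the other two cases the residual code has codimension at most one, so it contains a word of weight two. By (1), two weights of $C$ then add up to $2t+3$ or $2t+4$. Both are at least $t+1$, so the larger is $t+2$ or $t+3$, a contradiction.

Thus *every weight up to $2t+1$ is divisible by four*. Choose a basis $u_1,\dots,u_{2t}$ of $C$ in reduced row echelon form. There are $2t-1$ non-pivot coordinates, so $|u_i|\le2t$ and $|u_i+u_j|\le2t+1$. The supports of $u_i$ and $u_j$ therefore meet in
$$\tfrac12\bigl(|u_i|+|u_j|-|u_i+u_j|\bigr)$$
coordinates, an even number. Hence $C\subseteq C^\perp$. This is impossible, since $\dim C^\perp=2t-1$.

**The case $t=4$.** The residual code of a word of weight five is a $[10,7,3]$ code. But $V(10,1)=11>2^3$.

**The case $t=5$.** Since $V(19,3)=1160>2^{10}$, the nine-dimensional code $C^\perp$ has a nonzero word of weight at most six. So some six coordinates are linearly dependent on $C$, and the words vanishing there contain a $[13,5,6]$ code $D$.

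Replacing the last coordinate by a parity check, we may assume that all weights in $D$ are even. No word has weight $10$, since its residual code would have length three and dimension four. At most one word has weight $12$.

Put $X(u)=\sum_i(-1)^{u_i}=13-2|u|$. Characters of $D$ have nonnegative mean, so $X$ has mean at least $0$ and $X^2$ has mean at least $13$. Therefore
$$\sum_{u\in D}(X(u)-1)(X(u)+3)\ge32\cdot10=320.$$
But words of weight $0,6,8,12$ contribute $192,0,0,96$ respectively, so the sum is at most $288$. ∎

**Proposition 2.2.** *Suppose that $n\le2r-3$, or that $n\le2r-1$ and $n\notin B$. Then every $r$-dimensional code of length $n$ has a nonzero word of weight at most $(n+3)/4$.*

*Proof.* Consider an $[n,r,d]$ code with $n\le2r-1$ and $n\le4d-4$. We must show that $n\in B$ and $n>2r-3$.

Write $n=4t+i$ with $-2\le i\le1$. As $n\ge d\ge2$, we have $t\ge1$. According to $i$, we obtain a code with parameters
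$$[4t-2,2t,t+1],\quad[4t-1,2t,t+1],\quad[4t,2t+1,t+1]\quad\text{or}\quad[4t+1,2t+1,t+2].$$
Each yields the second by padding, shortening or puncturing. By Lemma 2.1, either $2\le n\le13$ or $22\le n\le25$.

There is no $[2,2,2]$ code. The other lengths outside $B$ violate sphere packing:

- $n=5,6$ give a $[5,3,3]$ code, but $6>2^2$;
- $n=8,9,10$ give an $[8,5,3]$ code, but $9>2^3$;
- $n=13$ gives a $[13,7,5]$ code, but $92>2^6$;
- $n=22$ gives a $[22,12,7]$ code, but $1794>2^{10}$;
- $n=24,25$ give a $[24,13,7]$ code, but $2325>2^{11}$.

So $n\in B$. If $n\le2r-3$, then shortening once or twice preserves both of our assumptions. Then $B$ would contain three consecutive integers, and it does not. ∎

## 3. Totally geodesic submanifolds

Write $\tilde X$ for the universal cover of a manifold $X$ of dimension at least two. Call $X$ *spherical* if $\pi_1X$ is finite cyclic and $\tilde X$ is a homotopy sphere. Say that $X$ has *complex* or *quaternionic type* if it is simply connected with the integral cohomology ring of $\mathbb{CP}^q$ or $\mathbb{HP}^q$, where $q\ge2$. By (Q3) and Whitehead's theorem, $X$ is standard exactly when it is spherical or of complex type.

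We recognize these types by Poincaré duality. Let $X^n$ be simply connected. Suppose that over every field its Betti numbers in degrees at most $n/2$ are those of $S^n$, $\mathbb{CP}^{n/2}$ or $\mathbb{HP}^{n/4}$. Then the same holds in all degrees. In the first case $X$ is a homotopy sphere. In the other two, $X$ has the cohomology ring of the model provided that a power of some integral class of degree $2$, respectively $4$, generates $H^n(X;\mathbb Z)$.

In this section $P^n$ is positively curved and $F^m\subset P$ is totally geodesic of codimension $k$. Suppose the inclusion is $c$-connected with $c\ge2$. By (Q2) it is always $(m-k+1)$-connected. Then $\pi_1F=\pi_1P$, and $\tilde F\subset\tilde P$ is $c$-connected.

Let $e\in H^k(\tilde P;\mathbb Z)$ be Poincaré dual to $\tilde F$. With integer or field coefficients, multiplication by $e$ is, up to sign, the composite
$$H^i(\tilde P)\to H^i(\tilde F)\cong H_{m-i}(\tilde F)\to H_{m-i}(\tilde P)\cong H^{i+k}(\tilde P).$$
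Hence, as in [Wi, Lemma 2.2],
$$e\colon H^i(\tilde P)\to H^{i+k}(\tilde P)\ \text{ is }\ \begin{cases}\text{surjective}&\text{for } m-c\le i<c,\\ \text{injective}&\text{for } m-c<i\le c.\end{cases}\tag{3}$$

We record three further observations.

- **Torsion.** If $k$ is odd and $k\le c$, then $2e=0$. Indeed, restriction to $\tilde F$ is injective in degree $k$, and it sends $e$ to the Euler class of a bundle of odd rank.
- **Descent.** If $c>m/2$, then $\tilde F$ and $\tilde P$ have the same Betti numbers in degrees at most $m/2$. So if $\tilde P$ is a homotopy sphere, so is $\tilde F$. If $\tilde P$ has complex or quaternionic type and $e$ is, up to sign, a power of the generator, then the complementary power evaluates to $\pm1$ on $\tilde F$. In that case $\tilde F$ has the cohomology ring of $\mathbb{CP}^{m/2}$ or $\mathbb{HP}^{m/4}$.
- **Tightness.** Call $F\subset P$ *tight* if it is $m$-connected. Then $e$ generates $H^k(\tilde P)$ by (3). If in (Q2) we have $k+l<n$ and $F,N$ meet transversally at some point, then $F\cap N$ is connected and is tight of codimension $k$ in $N$.

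**Lemma 3.1.** *Let $2\le k\le(n+3)/4$. If $F$ is spherical, of complex type, or of quaternionic type, then so is $P$, and $\pi_1P=\pi_1F$.*

*Proof.* Here $c=n-2k+1$ is at least $k$ and at least $\lfloor n/2\rfloor$. Also $m>n/2$. The spherical case follows at once.

In the other cases, let $g\in\{2,4\}$ be the degree of the generator of $H^*(F)$. As $n\ge2g+2$, we have $g<c$, so the generator extends to a class $y$ on $P$. Restriction to $F$ is therefore surjective, and so it is an isomorphism in degrees at most $c$. In particular, $P$ has the required Betti numbers up to degree $n/2$.

The product $e\,y^{m/g}$ generates $H^n(P;\mathbb Z)$. Since $k\le c$, the nonzero class $e$ is a multiple of a power of $y$. So a power of $y$ generates $H^n(P;\mathbb Z)$. ∎

**Lemma 3.2.**

(a) *If $k=1$ and $m\ge2$, then $F$ and $P$ are spherical, with $|\pi_1|\le2$.*

(b) *Let $k=2$ and $m\ge3$. If $m$ is odd or $b_2(\tilde P)\le1$, then $F$ and $P$ are standard. In particular, this holds if $F\subset P$ is tight.*

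(c) *If $k=3$, $m\ge6$ and $\pi_2P=0$, then $F$ and $P$ are spherical.*

(d) *If $k\in\{3,5\}$, $m\ge k$ and $F\subset P$ is tight, then $F$ and $P$ are spherical.*

*Proof.* Take $c=m,\ m-1,\ m-2,\ m$ respectively. In each case $c>m/2$, so descent applies.

In (a), (c) and (d), one of $m,n$ is even, so $|\pi_1|\le2$ by (Q1). It suffices in these cases to show that $e=0$ over every field. Then (3), together with $\pi_2P=0$ in (c), gives $H^i(\tilde P)=0$ for $0<i\le c$, and $c\ge\lfloor n/2\rfloor$.

In (a), $e\in H^1(\tilde P)=0$. In (c), $2e=0$ and $H^3(\tilde P;\mathbb Z)$ is torsion-free because $H_2(\tilde P;\mathbb Z)=0$.

In (d), $2e=0$, so we need only work over $\mathbb F_2$, where $e=\mathrm{Sq}^1y$ for some $y$. By (3) we can write $y^2=ez$ and $\mathrm{Sq}^2e=ev$, with $z\in H^{k-2}$ and $v\in H^2$. We have $z^2=0$: if $k=3$ then $z\in H^1=0$, and if $k=5$ then $z^2\in H^6=eH^1=0$. The Cartan formula gives
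$$e^2=\mathrm{Sq}^2(y^2)=\mathrm{Sq}^2(ez)=e\,(vz+\mathrm{Sq}^2z).$$
Multiplication by $e$ is injective in degree $k$, so $e=vz+\mathrm{Sq}^2z$. Then $e^2=v^2z^2+\mathrm{Sq}^4(z^2)=0$, and injectivity gives $e=0$.

In (b), start from $H^1=0$. By (3), $H^i(\tilde P)=0$ over every field for odd $i\le m$. If $m$ is odd, duality shows that $\tilde P$ is a homotopy sphere. So is $\tilde F$, and $\pi_1$ is cyclic by (Q4).

If $m$ is even, all odd Betti numbers of $\tilde P$ vanish, so its integral cohomology is torsion-free. Multiplication by $e$ gives isomorphisms $H^2\cong H^4\cong\dots\cong H^m$. If $b_2=0$, then $\tilde P$ is a homotopy sphere and (Q1) applies. If $b_2=1$, then $e$ must generate $H^2$, and by duality $\tilde P$ has complex type. The order of $\pi_1$ divides both $\chi(\tilde F)=m/2+1$ and $\chi(\tilde P)=m/2+2$, so $\pi_1$ is trivial. ∎

We now bring in the action. For an element or subgroup $H$ of $G$, write $M^H$ for the component *through $x$* of its fixed-point set, and call it a *fixed component*. It is totally geodesic and $G$-invariant. Its *rank* is the rank of $G$ modulo the kernel of the action on it. Everything we say about $M$ applies equally to fixed components of dimension at least two.

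Diagonalizing the faithful action on $T_xM$ identifies $G$ with an $r$-dimensional code in $\mathbb F_2^n$. The weight of $\sigma$ is the codimension of $M^\sigma$. If $\sigma$ has minimum nonzero weight, then no other nonzero word has support inside that of $\sigma$, so $M^\sigma$ has rank $r-1$.

The use of a second involution in the next proof follows [Wi] and [KKS]. The point here is that averaging always supplies a transversal one.

**Proposition 3.3.** *Let $P^n$ be a fixed component of rank $\rho$, and let $F=P^\sigma$ have codimension $k\in\{2,3\}$ in $P$. If*
$$4k-2\le n<k\,2^{\rho-k},$$
*then $F$ and $P$ are standard.*

*Proof.* In the code of $P$, the words vanishing on the support of $\sigma$ contain a subspace of dimension $a=\rho-k\ge1$. Each coordinate is nonzero on at most half of this subspace. So its nonzero words have average weight at most
$$(n-k)\frac{2^{a-1}}{2^a-1}<\frac n2,$$
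where the inequality is equivalent to $n<k2^a$.

Hence there is a fixed component $N\subset P$ of codimension $l$, with $0<l<n/2$, that is transversal to $F$ at $x$. By (Q2), $N\hookrightarrow P$ is $2$-connected. The intersection $E=F\cap N$ has dimension $n-k-l\ge k$.

If $l<k$, then $E$ has dimension at least three and is tight of codimension $l\le2$ in $F$. So $F$ is standard by Lemma 3.2(a) or (b), and $P$ is standard by Lemma 3.1.

If $l\ge k$, then $E$ is tight of codimension $k$ in $N$. For $k=2$ this gives $b_2(\tilde P)\le b_2(\tilde N)\le1$, and Lemma 3.2(b) applies. For $k=3$, $N$ is spherical by Lemma 3.2(d). So $\pi_2P=0$, and Lemma 3.2(c) applies. ∎

## 4. Proof of Theorem 1

Positively curved surfaces are $S^2$ or $\mathbb{RP}^2$, so let $n\ge3$. Let $\sigma$ have minimum nonzero weight $d$, and put $F=M^\sigma$. Then $F$ has rank $r-1$, and $d\le(n+3)/4$ by Proposition 2.2.

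(a) We induct on $n$. If $d=1$, apply Lemma 3.2(a). If $d\ge2$, then $\dim F\le2(r-1)-3$. By induction $F$ is spherical with $|\pi_1|\le2$. By Lemma 3.1, so is $M$.

(b) We distinguish cases by $d$.

- If $d=1$, apply Lemma 3.2(a).
- If $d=2$ and $n$ is odd, apply Lemma 3.2(b).
- If $d=2$ and $n$ is even, then $n\ge6$ and $r\ge4$. So $n\le2r-1<2^{r-1}$, and Proposition 3.3 applies.
- If $d=3$ and $n\ge10$, then $r\ge6$. So $n\le2r-1<3\cdot2^{r-3}$, and Proposition 3.3 applies.
- If $d=3$ and $n=9$, then $F$ has dimension six and rank at least four. It is standard by the cases already treated, and Lemma 3.1 applies.
- If $d\ge4$, then $\dim F\le2(r-1)-3$. So $F$ is spherical by (a), and Lemma 3.1 applies. ∎

## 5. Proof of Theorem 2

We need two facts about codimension four.

**Lemma 5.1.** *Let $F^m\subset P$ be tight of codimension four, with $m\ge4$ and $m\equiv0$ or $1\pmod4$. Then either $F$ and $P$ are standard, or $P$ has quaternionic type and $F$ is simply connected with the cohomology ring of $\mathbb{HP}^{m/4}$.*

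*Proof.* By (3), over every field $b_i(\tilde P)=0$ when $0<i<m+4$ and $i\equiv1\pmod4$. By duality the same holds when $i\equiv m-1\pmod 4$.

If $m\equiv1$, it follows that $e=0$ over every field. So $\tilde P$ and $\tilde F$ are homotopy spheres, and (Q4) applies.

If $m\equiv0$, the integral cohomology of $\tilde P$ is torsion-free and lies in even degrees. If $e=0$, both manifolds are spherical. Otherwise, by (3) and duality, $e^i$ generates $H^{4i}\cong\mathbb Z$ for $4i\le m+4$. Define a form $\lambda$ on $H^2$ by $yz=\lambda(y,z)e$. It is unimodular, because $e^{m/4}\colon H^2\to H^{m+2}$ is an isomorphism.

Computing $yzv$ in two ways and cancelling $e$ gives $\lambda(y,z)v=\lambda(z,v)y$. So $H^2$ has rank zero or one, and $\tilde P$ has quaternionic or complex type accordingly. Descent identifies $H^*(\tilde F)$. In both cases $\chi(\tilde F)$ and $\chi(\tilde P)$ are coprime, so $\pi_1$ is trivial. ∎

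The use of two overlapping words in the next proof comes from [KKS].

**Lemma 5.2.** *If a fixed component $P$ has dimension $11$ and rank $5$, then $\pi_1P$ is cyclic and $\pi_2P=\pi_3P=0$.*

*Proof.* If the code of $P$ has a nonzero word of weight at most three, then $P$ is standard by Lemma 3.2 or Proposition 3.3, and we are done. So suppose it has none.

There are at least three words of weight four. Otherwise, shortening twice would give a $[9,3,5]$ code, and a parity check would extend it to a $[10,3,6]$ code. The weights of that code would add up to at least $7\cdot6$ and at most $10\cdot4$.

So two words $\sigma,\tau$ of weight four share $h\ge1$ coordinates. As their sum has weight at least four, $h\le2$. By (Q2), the inclusion of $E=P^\sigma\cap P^\tau$ into $P^\sigma$, and hence into $P$, is $3$-connected. Now $E$ has dimension $3+h$ and has codimension $h$ in $P^{\sigma\tau}$. So $E$ is spherical by Lemma 3.2(a) or (b), and the claim follows. ∎

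**Normal characters.** Let $F^m$ be a fixed component of rank $j$, with $m\ge1$. The kernel $K$ of the action on $F$ has rank $s=r-j$, and $F=M^K$. The normal space of $F$ at $x$ splits into nontrivial characters $\alpha$ of $K$, with multiplicities $\mu(\alpha)>0$. These *normal characters* span the dual of $K$, which we write additively.

The fixed component $P_\alpha=M^{\ker\alpha}$ has rank $j+1$ and contains $F$ with codimension $\mu(\alpha)$. We use the following observation.

> $(*)$ If $\alpha\ne\beta$ are normal characters, $\mu(\alpha)\le\mu(\beta)$, and $\alpha+\beta$ is not a normal character, then $F\subset P_\alpha$ is tight.

Indeed, $P_\alpha$ and $P_\beta$ are then transversal at $x$ inside $M^{\ker\alpha\cap\ker\beta}$.

*Proof of Theorem 2.* Suppose $F^m$ is a nonstandard fixed component of rank $j\le4$. We show that the second alternative holds.

The hypotheses give $r\ge6$. So $s\ge2$, with equality only if $j=4$. Counting normal directions gives
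$$\sum_\alpha\mu(\alpha)=n-m\le4s+\varepsilon,\qquad\text{where }\varepsilon=4j-7-m.\tag{4}$$
We have $m\ge3$. By Theorem 1, $m\notin\{3,5\}$ if $j=3$, and $m\ge7$ if $j=4$. So $\varepsilon\le2$, and $\varepsilon\ge0$ only for
$$(j,m)=(3,4),\ (4,7),\ (4,8),\ (4,9),\qquad\text{where }\varepsilon=1,\ 2,\ 1,\ 0.\tag{5}$$
Let $\alpha$ have the smallest multiplicity $k$, and put $P=P_\alpha$. By Lemma 3.2(a), $k\ge2$.

**Case 1: $k\le3$.** By Lemma 3.2(b) and (d), $F\subset P$ is not tight. So by $(*)$ the other normal characters come in pairs $\{\beta,\alpha+\beta\}$. There are at least $s-1$ pairs, and (4) gives
$$k(2s-1)\le4s+\varepsilon.$$

If $k=3$, this forces $s=2$ and $\varepsilon\ge1$. Then $P$ has rank five and dimension $10$ or $11$. Proposition 3.3 makes $F$ standard, a contradiction.

If $k=2$, then $m$ is even by Lemma 3.2(b), and $\varepsilon\ge-2$ gives $4\le m\le4j-5$. So $6\le m+2<2^j$, and Proposition 3.3 again gives a contradiction, unless $(j,m)=(3,6)$.

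In that last case $s\ge3$ and $\varepsilon=-1$. The normal characters of $P^8$ are the restrictions of the pairs to $\ker\alpha$. Each has multiplicity at least four, and the total is at most $4(s-1)+1$. So there are exactly $s-1\ge2$ of them, they are linearly independent, and the smallest multiplicity is four. By $(*)$, $P^8$ is tight of codimension four in another fixed component. Lemma 5.1 gives $b_2(\tilde P)\le1$. Then $F$ is standard by Lemma 3.2(b), a contradiction.

**Case 2: $k\ge4$.** By (4), $(j,m)$ is listed in (5), and there are exactly $s$ normal characters $\alpha=\alpha_1,\dots,\alpha_s$. They are linearly independent, so $F\subset P$ is tight by $(*)$.

If $k\ge5$, then (4) forces $s=2$, $k=5$ and $m=7$, contrary to Lemma 3.2(d). So $k=4$.

Lemma 5.1 excludes $m=9$. It also excludes $m=4$, since $\mathbb{HP}^1=S^4$. If $m=7$, then Lemma 5.2 shows that $\pi_1F$ is cyclic and $\tilde F$ is $3$-connected. So $F$ is spherical, again a contradiction.

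Thus $(j,m)=(4,8)$, and $P^{12}$ has quaternionic type by Lemma 5.1. By (4), every multiplicity is $4$ or $5$. Let $P_i$ be the fixed component of $\ker\alpha_1\cap\dots\cap\ker\alpha_i$, so that
$$P=P_1\subset P_2\subset\dots\subset P_s=M.$$
For $i\ge2$, the codimension of $P_{i-1}$ in $P_i$ is $\mu(\alpha_i)$, and
$$\dim P_i\ge12+\mu(\alpha_i)\ge4\mu(\alpha_i)-3.$$
By Lemma 3.1, every $P_i$ has quaternionic type. So all multiplicities equal four, $n=8+4s=4r-8$, and $M$ is a simply connected cohomology $\mathbb{HP}^{r-2}$. ∎

## 6. The two companion results

For completeness we derive the other two lettered theorems of [KKS]. No novelty is claimed for these arguments.

**Theorem 3** ([KKS, Theorem D]). *If $|\pi_1M|>2$, then $r\le(n+1)/2$. If $\pi_1M$ is not cyclic, then $r\le(n+5)/4$.*

*Proof.* In both cases $n$ is odd by (Q1). The first claim follows from Theorem 1(a).

For the second we show by induction, as in [KKS], that $\pi_1M$ is cyclic if $n$ is odd and $n\le4r-7$. Since $n+1<2^r$, the average nonzero weight is less than $(n+1)/2$. So a word $\sigma$ of minimum weight $d$ has $d\le(n-1)/2$, and $\pi_1M=\pi_1M^\sigma$ by (Q2). If $d$ is odd, apply (Q1) to $M^\sigma$. If $d=2$, apply Lemma 3.2(b). Otherwise $d\ge4$ is even, and the induction hypothesis applies to $M^\sigma$. ∎

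The last result is deduced in [KKS] from the work of Fang and Grove on reflection groups [FG]. It needs only the soul theorem [CG], in the equivariant form used in [GS]: a compact positively curved manifold with nonempty totally geodesic boundary is diffeomorphic to a ball, in such a way that a given compact group of isometries acts linearly.

**Theorem 4** ([KKS, Theorem A]). *If $r\ge n$, then $r=n$ and $M$ is equivariantly diffeomorphic to $S^n$ or $\mathbb{RP}^n$ with a linear action.*

*Proof.* The code must be all of $\mathbb F_2^n$. So $r=n$, and some $N=M^\sigma$ is a hypersurface.

If $N$ separates $M$, then $\sigma$ exchanges the two sides. Hence $G=G_0\times\langle\sigma\rangle$, where $G_0$ preserves the closure $D$ of one side. By the soul theorem $D$ is a linear $G_0$-ball. Its double $M$ is therefore a linear $G$-sphere.

Otherwise, pass to the connected double cover defined by intersection number with $N$ modulo two. The preimage of $N$ separates it, and is connected by (Q2). Lift $G$ so that it fixes a point over $x$, and adjoin the deck transformation. The preceding argument applies to the resulting group $G\times\mathbb Z_2$, so the cover is a linear sphere. The deck transformation is a free linear involution, hence the antipodal map. ∎
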